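# The Zeno product formula: a necessary and sufficient condition, and failure for the unitary group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner, Ichinose, Neidhardt and Zagrebnov proved the Zeno product formula $(P\phi(tH/n)P)^n\to e^{-itK}$ for admissible functions with $\operatorname{Im}\phi\le0$. We show that the formula holds in their generality if and only if $\operatorname{Im}\phi\le C(1-\operatorname{Re}\phi)$ for some constant $C$. In particular it is false for $\phi(x)=e^{-ix}$, contrary to a theorem published in 2021. For every unbounded $H\ge0$ there is a projection, satisfying the usual density hypothesis, for which the products diverge at every positive time on every nonzero vector of its range. We also disprove the four authors' conjecture on time-averaged convergence, and the unitary Trotter formula for form sums. For a free particle in a smooth bounded domain we prove that the Zeno formula does hold, with a rate.

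## 1. Introduction

Hilbert spaces are complex and separable, and inner products are antilinear in the first argument. Let $H\ge0$ be self-adjoint in $\mathfrak H$, with spectral measure $E$ and form domain $Q=\operatorname{dom}H^{1/2}$.

Call an orthogonal projection $P$ with range $\mathfrak h$ **form-dense** if $Q\cap\mathfrak h$ is dense in $\mathfrak h$. The closed form $\|H^{1/2}u\|^2$ on $Q\cap\mathfrak h$ then defines a self-adjoint operator $K\ge0$ in $\mathfrak h$.

A Borel function $\phi:[0,\infty)\to\mathbb C$ is **admissible** if $|\phi|\le1$, $\phi(0)=1$ and $\phi'(+0)=-i$. Put
$$Z_n(t)=\big(P\phi(tH/n)P\big)^n\quad\text{on }\mathfrak h .$$
The *Zeno product formula* is the statement
$$Z_n(t)\to e^{-itK}\quad\text{strongly, uniformly for $t$ in bounded subsets of }[0,\infty).\tag{Z}$$

### Previous results

Exner, Ichinose, Neidhardt and Zagrebnov [EINZ, Theorem 1.2] proved (Z) for all $H\ge0$ and all form-dense $P$ when $\operatorname{Im}\phi\le0$. See also [I] for the resolvent. They proved (Z) for every admissible $\phi$ when $\mathfrak h\subset Q$ [EINZ, Theorem 3.1]. They left open whether the sign condition can be dropped in general, in particular for $e^{-ix}$.

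For $\phi(x)=e^{-ix}$, Exner and Ichinose [EI05] proved
$$\int_0^T\|Z_n(t)f-e^{-itK}f\|^2\,dt\to0\qquad(f\in\mathfrak h,\ T>0).\tag{1.1}$$
Conjecture 3.6 of [EINZ] asserts (1.1) for every admissible $\phi$. (The projections are missing from the displayed formula there, evidently by misprint.)

The strongest published claim for the exponential is [EI21, Theorem 1.1], which states that (Z) holds for $e^{-ix}$, all $H\ge0$ and all form-dense $P$. **We show that this claim is false.** The earlier counterexamples of [MS] violate either semiboundedness or form-density.

### New results

Consider the sector condition
$$\operatorname{Im}\phi(x)\le C\,\big(1-\operatorname{Re}\phi(x)\big)\quad\text{for some }C\ge0\text{ and all }x\ge0.\tag{S}$$
The hypothesis of [EINZ] is the case $C=0$.

**Theorem A.** *For an admissible $\phi$ the following are equivalent.*

1. *Condition (S) holds.*
2. *Formula (Z) holds for every $H\ge0$ and every form-dense $P$.*
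3. *For every $H\ge0$ and every form-dense $P$, the sequence $Z_n(1)$ converges weakly to some operator.*

Every admissible $\phi$ has $\operatorname{Im}\phi\le0$ near $0$, and satisfies $1-\operatorname{Re}\phi\ge|1-\phi|^2/2$. So (S) holds whenever $\inf_{x\ge\delta}|1-\phi(x)|>0$ for every $\delta>0$. This covers $(1+ix/k)^{-k}$ for all $k\in\mathbb N$, whereas [EINZ] covers $k=1,2$.

For $e^{-ix}$ we have $\operatorname{Im}\phi/(1-\operatorname{Re}\phi)=-\cot(x/2)$. Hence the energy cut-off $e^{-ix}1_{[0,c)}(x)$ satisfies (S) exactly when $c<2\pi$, whereas [EINZ] allows $c\le\pi$. The exponential itself violates (S).

**Theorem B.** *Let $\phi$ be continuous and admissible and violate (S), for example $\phi(x)=e^{-ix}$. For every unbounded $H\ge0$ there is a form-dense $P$ of infinite rank such that, for every $t>0$ and every $f\in\mathfrak h$,*
$$\liminf_{n\to\infty}\|Z_n(t)f\|=0,\qquad\limsup_{n\to\infty}\|Z_n(t)f\|=\|f\|.\tag{1.2}$$
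*Suppose in addition that*
$$\limsup_{\lambda\to\infty}\ \operatorname{rank}E([\lambda,(1+\eta)\lambda])=\infty\quad\text{for every }\eta>0.\tag{1.3}$$
*Then $P$ can be chosen so that, for every $t>0$, every contraction on $\mathfrak h$ is the strong limit of a subsequence of $Z_n(t)$.*

Condition (1.3) holds for $-\Delta$ on $\mathbb R^d$ and for the harmonic oscillator. Unboundedness is necessary, by [EINZ, Theorem 3.1]. There is no conflict with (1.1), because the subsequences depend on $t$.

**Theorem C.** *There is an admissible $\phi\in C^\infty$, equal to $e^{-ix}$ on $[0,1]$, with the following property. For every unbounded $H\ge0$ there is a form-dense $P\neq0$ such that*
$$\liminf_{n\to\infty}\int_0^T\|Z_n(t)f\|^2dt=0\qquad(f\in\mathfrak h,\ T>0).$$
*Thus Conjecture 3.6 of [EINZ] is false.*

Kato [K78] proved the Trotter formula for the semigroup generated by the form sum of any two nonnegative self-adjoint operators. Whether it holds for the unitary groups, when the form sum is densely defined, is a long-standing question; see [EN, §1] and [JL, Problem 11.3.9]. The time-averaged version is true [EN, ENZ]. The pointwise version fails, even for small form perturbations.

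**Theorem D.** *Let $B\ge0$ be self-adjoint and unbounded, and let $\varepsilon>0$. There is a self-adjoint $A$, with $0\le A\le\varepsilon(1+B)$ in the form sense, that has the following property. For every $t>0$, every vector $f$ and every $\zeta\in\mathbb C$ with $|\zeta|=1$, a subsequence of $(e^{-itA/n}e^{-itB/n})^nf$ converges to $\zeta f$.*

The motivating example of [EI21], taken from [FPSS], now needs an independent proof. We give one, with a rate.

**Theorem E.** *Let $\phi(x)=e^{-ix}$, $H=-\Delta$ in $L^2(\mathbb R^d)$ and $P=1_\Omega$, where $\Omega$ is a bounded domain with $C^\infty$ boundary. Then (Z) holds, and $K$ is the Dirichlet Laplacian. For every eigenfunction $v$ of $K$ and all $T,\varepsilon>0$,*
$$\sup_{0\le t\le T}\|Z_n(t)v-e^{-itK}v\|=O(n^{-1/4+\varepsilon}).$$

### Notation and tools

Put $p(x)=(1-\phi(x))/x$ for $x>0$ and $p(0)=i$. Then $p$ is bounded, $p$ is continuous at $0$, and $\operatorname{Re}p\ge0$. For $\tau>0$ define the bounded accretive operators
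$$\Sigma(\tau)=\tau^{-1}(1-\phi(\tau H))=Hp(\tau H),\qquad S(\tau)=P\Sigma(\tau)|_{\mathfrak h}.$$

We use Chernoff's theorem [C, Theorem 1.1]. Let $F(\tau)$ be contractions and let $-G$ generate a contraction semigroup. Then $F(t/n)^n\to e^{-tG}$ strongly and locally uniformly in $t\ge0$ if and only if $(1+\tau^{-1}(1-F(\tau)))^{-1}\to(1+G)^{-1}$ strongly as $\tau\downarrow0$. Thus (Z) is equivalent to
$$(1+S(\tau))^{-1}\to(1+iK)^{-1}\quad\text{strongly as }\tau\downarrow0.\tag{1.4}$$

Section 3 adapts the weak compactness method of [K78]. The use of Baire category on spaces of operators is in the spirit of [Si].

## 2. An explicit counterexample

Since we contradict a published theorem, we begin with an example that can be checked by hand. It is not used later. The idea is that, at time step $1/n$, the positive energy $2\pi n-\mu$ acts as the negative energy $-\mu$.

Let $\phi(x)=e^{-ix}$. For $j\ge1$ set
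$$q_j=2^{3^j},\quad n_j=q_j^4,\quad\mu_j=q_j^3,\quad\lambda_j=2\pi n_j-\mu_j,\quad\epsilon_j=q_j^{-2}.$$
Let $\mathfrak H$ have orthonormal basis $w,y_1,z_1,y_2,z_2,\dots$, and define
$$Hw=0,\quad Hy_j=\mu_jy_j,\quad Hz_j=\lambda_jz_j,\qquad\mathfrak h=\{y_j-z_j-\epsilon_jw:\ j\ge1\}^\perp .$$
The space $\mathfrak h$ is the closed span of $w+\sum_j\epsilon_jy_j$ and the vectors $y_j+z_j$. All these lie in $Q$, since $\sum\mu_j\epsilon_j^2=\sum q_j^{-1}<\infty$. So $P$ is form-dense. Note that $P(y_j-z_j)=\epsilon_jPw$.

Put
$$r_j=\epsilon_j\frac{\lambda_jy_j-\mu_jz_j}{\lambda_j+\mu_j},\qquad v=w+\sum_jr_j\in\mathfrak h .$$
Then $\|r_j\|\le\epsilon_j$ and $PHr_j=c_jPw$, where $c_j=\epsilon_j^2\lambda_j\mu_j/(\lambda_j+\mu_j)\le q_j^{-1}$.

The operator $\Sigma_k=\Sigma(1/n_k)$ multiplies $y_k$ by $\sigma_k=n_k(1-e^{-i\mu_k/n_k})$ and $z_k$ by $\bar\sigma_k$. We have $\sigma_k^{-1}+\bar\sigma_k^{-1}=1/n_k=\epsilon_k^2$ and $|\sigma_k|\sim\mu_k$. Put
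$$\tilde r_k=\epsilon_k^{-1}(\sigma_k^{-1}y_k-\bar\sigma_k^{-1}z_k),\qquad v_k=v-r_k+\tilde r_k .$$
Then $v_k\in\mathfrak h$ and $P\Sigma_k\tilde r_k=Pw$. Also $\|\tilde r_k\|=O(q_k^{-1})$, so $v_k\to v$. For the remaining terms we have $\Sigma_kw=0$ and, for $k\ge2$,
$$\sum_{j<k}\|(\Sigma_k-iH)r_j\|\le\sum_{j<k}\frac{\lambda_j^2}{2n_k}\le\frac{2\pi^2k}{q_{k-1}^{4}},\qquad\sum_{j>k}\|\Sigma_kr_j\|\le2n_k\sum_{j>k}\epsilon_j\le\frac4{q_k^{2}}.$$
Therefore
$$S(1/n_k)v_k\to g:=\Big(1+i\sum_jc_j\Big)Pw,\qquad\operatorname{Re}\langle v,g\rangle=1 .$$
If (1.4) held, we would have $v=(1+iK)^{-1}(v+g)$. This gives $g=iKv$ and hence $\operatorname{Re}\langle v,g\rangle=0$, a contradiction. So (1.4) and (Z) both fail.

The argument of [EI21] passes from averaged resolvent convergence to (1.4) through an equicontinuity lemma. The example shows that this passage cannot be valid.

## 3. Sufficiency of the sector condition

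We prove (1)⇒(2) in Theorem A. Condition (S) says that $\operatorname{Im}p\ge-C\operatorname{Re}p$. Hence
$$|p|\le(1+2C)\operatorname{Re}p+\operatorname{Im}p.\tag{3.1}$$
Fix $f\in\mathfrak h$ and let $u_\tau=(1+S(\tau))^{-1}f$. Then $\|u_\tau\|\le\|f\|$ and
$$\|u_\tau\|^2+\langle u_\tau,\Sigma(\tau)u_\tau\rangle=\langle u_\tau,f\rangle.\tag{3.2}$$
For fixed $\tau$ the function $\lambda^{1/2}p(\tau\lambda)$ is bounded, so $w_\tau=H^{1/2}p(\tau H)u_\tau$ is well defined. By the spectral theorem, (3.1) and (3.2),
$$\|w_\tau\|^2\le\|p\|_\infty(2+2C)\,|\langle u_\tau,\Sigma(\tau)u_\tau\rangle|\le4(1+C)\|p\|_\infty\|f\|^2 .$$

Thus every sequence $\tau\to0$ has a subsequence along which $u_\tau\rightharpoonup u\in\mathfrak h$ and $w_\tau\rightharpoonup w$. Since $p(\tau H)^*\to-i$ strongly, for $v\in Q$ we get
$$\langle v,w\rangle=\lim\langle p(\tau H)^*H^{1/2}v,u_\tau\rangle=i\langle H^{1/2}v,u\rangle .$$
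Hence $u\in Q$ and $w=iH^{1/2}u$. For $v\in Q\cap\mathfrak h$,
$$\langle v,f\rangle=\langle v,u_\tau\rangle+\langle H^{1/2}v,w_\tau\rangle\to\langle v,u\rangle+i\langle H^{1/2}v,H^{1/2}u\rangle .$$
So $u=(1+iK)^{-1}f$. The real part of (3.2) gives $\limsup\|u_\tau\|^2\le\operatorname{Re}\langle u,f\rangle=\|u\|^2$, and therefore $u_\tau\to u$ in norm. The limit does not depend on the subsequence, so (1.4) holds. ∎

## 4. Resonances

Suppose $\phi(x)\ne1$. Then $\operatorname{Re}\phi(x)<1$, and $p(x)$ is a positive multiple of $(1+i\kappa(x))^{-1}$, where
$$\kappa(x)=\frac{\operatorname{Im}\phi(x)}{1-\operatorname{Re}\phi(x)} .$$
Condition (S) fails exactly when $\sup_x\kappa(x)=\infty$.

A linear map into $\mathfrak H$ is *localized in* a set $\Delta\subset[0,\infty)$ if its range lies in $E(\Delta)\mathfrak H$. For a vector in $Q$, or a map into $Q$, we write $\|X\|_Q=\|(1+H)^{1/2}X\|$.

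**Definition.** Let $I\subset(0,\infty)$ be compact, $r\in\mathbb N$ and $\kappa>0$. An *$(r,\kappa)$-resonance on $I$* consists of three sequences:

- isometries $\Psi_l:\mathbb C^r\to\mathfrak H$, localized in bounded intervals whose left endpoints tend to $\infty$;
- numbers $\sigma_l=c_l/(1+i\kappa)$ with $0<c_l\to\infty$;
- functions $n_l:I\to\mathbb N$ with $\inf_In_l\to\infty$.

They are required to satisfy
$$\sup_{t\in I}\big\|\sigma_l^{-1}\Psi_l^*\Sigma(t/n_l(t))\Psi_l-1\big\|\to0.\tag{4.1}$$
The pair $(\phi,H)$ is *$r$-resonant on $I$* if such resonances exist for arbitrarily large $\kappa$.

**Lemma 1.**

(i) *If $\phi$ is continuous and violates (S), and $H$ is unbounded, then $(\phi,H)$ is $1$-resonant on every $I$. Under (1.3) it is $r$-resonant on every $I$, for all $r$.*

(ii) *If $\phi$ violates (S), there is an $H\ge0$ such that $(\phi,H)$ is $r$-resonant on $\{1\}$ for all $r$.*

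(iii) *There is an admissible $\phi\in C^\infty$, equal to $e^{-ix}$ on $[0,1]$, such that $(\phi,H)$ is $1$-resonant on every $I$ for every unbounded $H$, with all the functions $n_l$ constant.*

*Proof.* (i) Fix $x$ with $\kappa(x)$ as large as desired. Choose $\lambda_l\to\infty$ and isometries $\Psi_l$ localized in $[\lambda_l,(1+1/l)\lambda_l]$. This is possible for $r=1$ because $H$ is unbounded, and for all $r$ under (1.3). Put $n_l(t)=\lceil t\lambda_l/x\rceil$ and $\sigma_l=\lambda_lp(x)$. Then $t\lambda/n_l(t)\to x$, uniformly for $t\in I$ and $\lambda$ in the $l$-th interval. Continuity of $p$ at $x$ gives (4.1).

(ii) Choose $x_j$ with $0<\kappa(x_j)\to\infty$. Let $H$ have every number $lx_j$ ($l,j\in\mathbb N$) as an eigenvalue of infinite multiplicity. For fixed $j$, take $n_l=l$, $\sigma_l=lx_jp(x_j)$ and $\Psi_l$ localized in $\{lx_j\}$.

(iii) Choose $x_j$ growing so fast that the intervals $\Delta_j=[x_j/(2j),2jx_j]$, $j\ge1$, are disjoint, lie in $(2,\infty)$ and tend to infinity. Take smooth functions $0\le\chi_j\le1$ on $[0,\infty)$ as follows. The function $\chi_0$ is supported in $[0,2]$ and equals $1$ on $[0,1]$. For $j\ge1$, $\chi_j$ is supported in $\Delta_j$ and equals $1$ on $[x_j/j,jx_j]$. Set
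$$\phi(x)=1-\chi_0(x)(1-e^{-ix})-\sum_{j\ge1}\chi_j(x)p_jx,\qquad p_j=\frac1{2jx_j(1+ij)} .$$
On $\Delta_j$ we have $\operatorname{Re}(1/(p_jx))\ge1$, which implies $|1-p_jx|\le1$. By convexity of the unit disc, $|\phi|\le1$.

Take any $j$ with $I\subset(1/j,j)$, and take $\lambda_l,\Psi_l$ as in (i). Since $p=p_j$ on $[x_j/j,jx_j]$, the choices $n_l=\lceil\lambda_l/x_j\rceil$ and $\sigma_l=\lambda_lp_j$ give a $(1,j)$-resonance. ∎

The next lemma is the main step. By a perturbation that is small in the form norm, a resonance adds a prescribed strictly accretive term to the effective generator.

**Lemma 2.** *Let $(\phi,H)$ be $r$-resonant on $I$. Let $W:\mathbb C^m\to\mathfrak H$ be an isometry localized in $[0,L]$, let $J:\mathbb C^r\to\mathbb C^m$ be an isometry, and let $D$ be an $r\times r$ matrix with $D+D^*$ positive definite. Put*
$$K_0=W^*HW,\qquad G=iK_0+JDJ^* .$$
*Given $\delta>0$ and $k\in\mathbb N$, there exist a finite-dimensional subspace $\mathcal M$ with orthogonal projection $\Pi$, an isometry $\widetilde W:\mathbb C^m\to\mathcal M$, and integers $n(t)\ge k$, such that:*

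(a) *$\mathcal M\subset\operatorname{ran}W\oplus E((L,L'])\mathfrak H$ for some $L'\in(L,\infty)$;*

(b) *$\|\widetilde W-W\|_Q<\delta$;*

(c) *$\big\|\big(\Pi\phi(tH/n(t))\Pi\big)^{n(t)}\widetilde W-\widetilde We^{-tG}\big\|<\delta$ for all $t\in I$.*

*The function $n(\cdot)$ is one of the functions $n_l$ of one of the given resonances.*

*Proof.* Let $0<\eta<1$. The constants $C_1,C_2,C_3$ below depend only on $L$, $\|G\|$ and $I$.

*Step 1: parameters.* Write $D^{-1}=R_1+iR_2$ with $R_1,R_2$ Hermitian. Then $R_1$ is positive definite. Fix a resonance with $\kappa$ so large that $\kappa R_1-R_2\ge\eta^{-2}$, and put $\alpha=(\kappa R_1-R_2)^{1/2}$.

Since $H$ is unbounded, we can next fix an isometry $Y:\mathbb C^r\to\mathfrak H$ localized in a bounded interval $[\mu,\mu']$, where
$$\mu>\max(L,1),\qquad\mu^{-1/2}\|\alpha D\|\le\eta .$$
Put $M=Y^*HY\ge\mu$.

From now on only $l$ varies. We take it so large that $\Psi=\Psi_l$ is localized above $\mu'$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $l\to\infty$, uniformly in $t\in I$. With $\sigma=\sigma_l$ and $\beta=(c_lR_1)^{1/2}$ we have
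$$-i\alpha^2+\sigma^{-1}\beta^2=-i(\kappa R_1-R_2)+(1+i\kappa)R_1=D^{-1}.\tag{4.2}$$

*Step 2: the subspace.* Define
$$N=-WJ+YM^{1/2}\alpha+\Psi\beta,\qquad\mathcal M=(\operatorname{ran}W\oplus\operatorname{ran}Y\oplus\operatorname{ran}\Psi)\ominus\operatorname{ran}N .$$
Then (a) holds. Consider the two maps
$$W'=W+YM^{-1/2}\alpha^{-1}J^*,\qquad U=W+\big(-iYM^{-1/2}\alpha+\sigma^{-1}\Psi\beta\big)DJ^* .$$
We have $N^*W'=0$ directly, and $N^*U=0$ by (4.2). So both maps take values in $\mathcal M$.

The map $H^{1/2}YM^{-1/2}$ is an isometry, and $\|\alpha^{-1}\|\le\eta$. Hence $\|W'-W\|_Q\le\sqrt2\,\eta$ and $1\le W'^*W'\le1+\eta^2$. The isometry $\widetilde W=W'(W'^*W')^{-1/2}$ therefore satisfies
$$\|\widetilde W-W\|_Q\le C_1\eta.\tag{4.3}$$
Since $\|\sigma^{-1}\beta\|=O(c_l^{-1/2})$, for large $l$ we also have
$$\|U-W\|\le2\eta.\tag{4.4}$$
Finally, $\Pi N=0$ gives $\Pi\Psi=\Pi(WJ-YM^{1/2}\alpha)\beta^{-1}$. The product $\|\beta\|\|\beta^{-1}\|$ does not depend on $l$, so
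$$\|\Pi\Psi\|\,\|\beta\|=O(1).\tag{4.5}$$

*Step 3: the effective generator.* Let $\tau=t/n_l(t)$ and $\Sigma=\Sigma(\tau)$. The maps $W,Y,\Psi$ are localized in disjoint sets, so $\Pi\Sigma X=\Pi X(X^*\Sigma X)$ for $X=W,Y,\Psi$. By continuity of $p$ at $0$ and by (4.1),
$$W^*\Sigma W=iK_0+o(1),\qquad Y^*\Sigma Y=iM+o(1),\qquad\Psi^*\Sigma\Psi=\sigma(1+o(1)).$$
Using (4.5) to control the error from the third block, we obtain
$$\begin{aligned}\Pi\Sigma U&=\Pi\big[iWK_0+(YM^{1/2}\alpha+\Psi\beta)DJ^*\big]+o(1)\\&=\Pi\big[WG+NDJ^*\big]+o(1)=\Pi WG+o(1).\end{aligned}$$
Since $\Pi U=U$, (4.4) gives $\|\Pi\Sigma U-UG\|\le2\eta\|G\|+o(1)$.

*Step 4: iteration.* Both $F=\Pi\phi(\tau H)\Pi$ and $e^{-\tau G}$ are contractions, and $FU=U-\tau\Pi\Sigma U$. So for large $l$,
$$\|FU-Ue^{-\tau G}\|\le C_2\eta\tau .$$
Telescoping gives $\|F^{n_l(t)}U-Ue^{-tG}\|\le C_2\eta t$. By (4.3) and (4.4),
$$\|F^{n_l(t)}\widetilde W-\widetilde We^{-tG}\|\le C_3\eta\qquad(t\in I).$$
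Taking $\eta$ small and then $l$ large proves the lemma. ∎

## 5. Proofs of Theorems A, B and C

Let $H$ be unbounded. Let $(e_j)$ be the standard basis of $\ell^2$, and identify $\mathbb C^m$ with the span of $e_1,\dots,e_m$. Fix an orthonormal basis $(h_j)$ of $\mathfrak H$.

Let $\mathcal X$ be the nonempty set of isometries $V:\ell^2\to\mathfrak H$ with $Ve_j\in Q$ for all $j$. Give it the metric
$$\sum_j2^{-j}\min\big\{1,\ \|(V-V')e_j\|_Q+\|(V-V')^*h_j\|\big\}.$$
This metric is complete. Indeed, if $(V_l)$ is Cauchy, the vectors $V_le_j$ converge in $Q$ to an orthonormal sequence, which defines $V\in\mathcal X$. The vectors $V_l^*h_j$ converge in norm, and their weak limit is $V^*h_j$.

Each $V\in\mathcal X$ gives a form-dense projection $P=VV^*$ of infinite rank. The operator $V$ implements a unitary equivalence between $Z_n(t)$ and
$$Z_n^V(t)=(V^*\phi(tH/n)V)^n .$$
Convergence in $\mathcal X$ implies strong convergence of both $V$ and $V^*$. Hence $Z_n^V(t)f$ is continuous in $V$. If $\phi$ is continuous, it is jointly continuous in $(t,V)$.

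**Lemma 3.** *Let $\mathcal O\subset\mathcal X$ be nonempty and open, and let $m_0\in\mathbb N$. There exist $m\ge m_0$, numbers $L,\delta>0$, and an isometry $W:\mathbb C^m\to\mathfrak H$ localized in $[0,L]$, with the following property. Whenever a finite-dimensional $\mathcal M$ and an isometry $\widetilde W:\mathbb C^m\to\mathcal M$ satisfy (a) and (b) of Lemma 2, some $V\in\mathcal O$ extends $\widetilde W$ and satisfies*
$$VZ_n^V(t)\xi=(\Pi\phi(tH/n)\Pi)^n\widetilde W\xi\qquad(\xi\in\mathbb C^m,\ n\in\mathbb N,\ t>0).\tag{5.1}$$

*Proof.* Pick $V_0\in\mathcal O$. There are $m_1\ge m_0$ and $\delta>0$ such that $V\in\mathcal O$ whenever
$$\|(V-V_0)e_j\|_Q<4\delta\quad\text{and}\quad\|(V-V_0)^*h_j\|<4\delta\qquad(j\le m_1).\tag{5.2}$$
Choose $m\ge m_1$ with $\operatorname{dist}(V_0^*h_j,\mathbb C^m)<\delta$ for $j\le m_1$. Put
$$W_0=V_0|_{\mathbb C^m},\qquad W_L=E([0,L])W_0,\qquad W=W_L(W_L^*W_L)^{-1/2}.$$
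For large $L$, the isometry $W$ is well defined, $\|W-W_0\|_Q<\delta$, and $\|E((L,\infty))h_j\|<\delta$ for $j\le m_1$. In particular $\|W^*h_j-V_0^*h_j\|<2\delta$ for these $j$.

Given $\mathcal M$ and $\widetilde W$, extend $\widetilde We_1,\dots,\widetilde We_m$ to an orthonormal basis of $\mathcal M$. Continue with an infinite orthonormal sequence in $Q\cap E((L',\infty))\mathfrak H$. This defines $V\in\mathcal X$. The space $\phi(\tau H)\mathcal M$ is orthogonal to $E((L',\infty))\mathfrak H$, so $VV^*\phi(\tau H)=\Pi\phi(\tau H)$ on $\mathcal M$. This gives (5.1).

The first inequality in (5.2) follows from (b). By (a), $V^*=V^*WW^*+V^*E((L,\infty))$. Since $V^*\widetilde W\xi=\xi$, we get $\|V^*h_j-W^*h_j\|<2\delta$ for $j\le m_1$. This gives the second inequality. ∎

Lemmas 2 and 3 combine as follows.

$(\ast)$ *Suppose $(\phi,H)$ is $r$-resonant on $I$. Take $\mathcal O,m,L,W$ as in Lemma 3, and then any $G$ as in Lemma 2. For all $\varepsilon>0$ and $k\in\mathbb N$ there are $V\in\mathcal O$ and $n(t)\ge k$ with*
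$$\big\|Z^V_{n(t)}(t)|_{\mathbb C^m}-e^{-tG}\big\|<\varepsilon\qquad(t\in I).$$

### Proof of Theorem B

Let $I_k=[1/k,k]$. Let $f$ range over a countable set of finitely supported unit vectors that is dense in the unit sphere of $\ell^2$. Let $G_0$ range over the $d\times d$ matrices ($d\in\mathbb N$) with entries in $\mathbb Q+i\mathbb Q$ and $G_0+G_0^*$ positive definite. Define
$$\begin{aligned}\mathcal A_{f,k}&=\{V:\ \forall t\in I_k\ \exists n\ge k,\ \ \|Z_n^V(t)f\|<1/k\},\\\mathcal B_{f,k}&=\{V:\ \forall t\in I_k\ \exists n\ge k,\ \ \|Z_n^V(t)f\|>1-1/k\},\\\mathcal C_{G_0,k}&=\{V:\ \forall t\in I_k\ \exists n\ge k,\ \ \|Z_n^V(t)|_{\mathbb C^d}-e^{-tG_0}\|<1/k\}.\end{aligned}$$
These sets are open, by joint continuity and compactness of $I_k$. To prove density, fix a nonempty open $\mathcal O$ and apply Lemma 3 with $m$ so large that $f\in\mathbb C^m$, respectively $m\ge d$.

*Density of $\mathcal B_{f,k}$.* Take $\mathcal M=\operatorname{ran}W$ and $\widetilde W=W$. By (5.1), the resulting $V\in\mathcal O$ satisfies
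$$Z_n^V(t)f=\big(1-itK_0/n+o(1/n)\big)^nf\to e^{-itK_0}f .$$
The limit has norm $1$, so $V\in\mathcal B_{f,k}$.

*Density of $\mathcal A_{f,k}$.* Use Lemma 1(i) and $(\ast)$ with $r=1$, $J1=f$ and $D=\gamma>0$. The function $g(s)=e^{-\gamma s}f$ satisfies $g'+Gg=ie^{-\gamma s}K_0f$. Duhamel's formula gives
$$\|e^{-tG}f\|\le e^{-\gamma t}+L/\gamma .$$
For large $\gamma$ this is less than $1/(2k)$ on $I_k$. Apply $(\ast)$ with $\varepsilon=1/(2k)$.

*Density of $\mathcal C_{G_0,k}$ under (1.3).* Use Lemma 1(i) and $(\ast)$ with $r=m$, $J=1$ and $D=(G_0\oplus1)-iK_0$. Then $G=G_0\oplus1$.

By Baire's theorem, some $V$ lies in all the sets $\mathcal A_{f,k}$ and $\mathcal B_{f,k}$, and under (1.3) also in all the sets $\mathcal C_{G_0,k}$. Then (1.2) holds for every $t>0$ and for a dense set of unit vectors. It extends to all vectors because the $Z_n^V(t)$ are contractions.

Now assume (1.3). Fix $t>0$ and a contraction $\Gamma$ on $\ell^2$. It suffices to approximate $\Gamma$, on any given space $\mathbb C^{d_0}$, by matrices $e^{-tG_0}$ of size $d\ge d_0$. Membership in the sets $\mathcal C_{G_0,k}$ and a diagonal argument then give the required subsequence.

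After compressing $\Gamma$, we may assume that it is a contraction on $\mathbb C^{d_1}$ with $d_1\ge d_0$. On $L^2([0,1);\mathbb C^{d_1})$, the formula
$$(\mathcal T(s)g)(x)=\Gamma^{\lfloor x+s\rfloor}g(x+s-\lfloor x+s\rfloor)$$
defines a strongly continuous contraction semigroup with $\mathcal T(1)g=\Gamma g$. Identify this space unitarily with $\ell^2$ so that the constant functions become $\mathbb C^{d_1}$.

By the Yosida approximation, $\mathcal T(1)$ is a strong limit of operators $e^{-tG}$ with $G$ bounded and accretive. Each such $e^{-tG}$ is the strong limit of the exponentials formed with the compressions of $G$ to $\mathbb C^d$. An arbitrarily small perturbation turns such a compression into one of the matrices $G_0$. ∎

### Proof of Theorem A

Section 3 proves (1)⇒(2), and (2)⇒(3) is trivial.

Suppose (S) fails, and take $H$ from Lemma 1(ii). Repeat the argument for the sets $\mathcal C_{G_0,k}$ with every $I_k$ replaced by $\{1\}$. Their openness now needs only continuity in $V$, which holds for Borel $\phi$. We obtain a form-dense $P\ne0$ for which both $0$ and the identity are strong subsequential limits of $Z_n(1)$. So (3) fails. ∎

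### Proof of Theorem C

Take $\phi$ from Lemma 1(iii). In $(\ast)$ with $r=1$, the function $n(t)$ can now be taken constant. The density argument for $\mathcal A_{f,k}$ therefore shows that the open sets
$$\{V:\ \exists n\ge k\ \ \forall t\in[1/k,k],\ \ \|Z_n^V(t)f\|<1/k\}$$
are dense. Take $V$ in all of them. For each $f$ in our countable set and each $k\ge T$, some $n\ge k$ satisfies
$$\int_0^T\|Z_n^V(t)f\|^2dt\le\frac1k+\frac T{k^2}.$$
So the lower limit is $0$ for these $f$. By contractivity it is $0$ for all $f$. ∎

## 6. Proof of Theorem D

In this section $E$ is the spectral measure of $B$, and $E_L=E([0,L])$.

Let $\mathcal Y$ be the set of self-adjoint $A$ with $0\le A\le\varepsilon(1+B)$, in the strong resolvent topology. By [K, Theorem VI.2.21], the map $A\mapsto(1+A)^{-1}$ identifies $\mathcal Y$ with
$$\{R:\ (1+\varepsilon+\varepsilon B)^{-1}\le R\le1\}.$$
Note that every such $R$ is injective. This is a strongly closed set of contractions, so $\mathcal Y$ is completely metrizable.

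The vector $\Theta_n^A(t)f=(e^{-itA/n}e^{-itB/n})^nf$ is jointly continuous in $(t,A)$. Hence the sets
$$\mathcal D_{f,\zeta,k}=\{A\in\mathcal Y:\ \forall t\in[1/k,k]\ \exists n\ge k,\ \ \|\Theta_n^A(t)f-\zeta f\|<1/k\}$$
are open. We show that they are dense whenever $|\zeta|=1$ and $f$ is a unit vector in $\bigcup_LE_L\mathfrak H$. Baire's theorem, applied to countable dense sets of such $f$ and $\zeta$, then proves the theorem.

*Step 1: the perturbation.* Let $\mathcal O\subset\mathcal Y$ be nonempty and open. It contains a bounded operator $A_0$ such that, for some $L$ and some $\varepsilon'<\varepsilon$,
$$A_0=E_LA_0E_L\le\varepsilon'(1+B),\qquad E_Lf=f .$$
To find it, take any element of $\mathcal O$, truncate it spectrally, multiply by a number slightly less than $1$, and compress by $E_L$ with $L$ large.

Fix $s\in(0,1)$ with $2s^2\le\varepsilon-\varepsilon'$. Let $M\ge1$ and $\lambda>\max(L,M^2/s^2)$, and let $z$ be a unit vector in $E([\lambda,\lambda+1])\mathfrak H$. Such a vector exists for arbitrarily large $\lambda$. Put
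$$a=sf+Mz,\qquad A=A_0+\langle a,\cdot\rangle a .$$
Since $|\langle a,h\rangle|^2\le2s^2\|h\|^2+2M^2\lambda^{-1}\|B^{1/2}h\|^2$ for $h\in\operatorname{dom}B^{1/2}$, we have $A\in\mathcal Y$.

Let $R_0=(1+A_0)^{-1}$. Then $R_0z=z$ and $\langle a,R_0a\rangle\ge M^2$. The rank-one resolvent formula gives, for every $h\in\mathfrak H$,
$$\|R_0h-(1+A)^{-1}h\|=\frac{|\langle R_0a,h\rangle|\,\|R_0a\|}{1+\langle a,R_0a\rangle}\le\frac{2\|h\|}M+2\|E([\lambda,\infty))h\| .$$
Hence $A\in\mathcal O$ for all sufficiently large $M$ and all $\lambda,z$ as above.

*Step 2: an approximate eigenvector.* Put $C_0=A_0+BE_L$, and let $\omega_0$ be large. For $t\in[1/k,k]$ choose $\omega\in[\omega_0,\omega_0+2\pi k]$ with $e^{-it\omega}=\zeta$. Define
$$u=f+\frac{C_0f}\omega,\quad b=\omega-s^2\langle f,u\rangle,\quad c=\frac b{sM},\quad v=u+cz,\quad\nu=\frac{\omega M^2}b-\omega .$$
The number $b$ is real, and $\omega/2\le b\le\omega$ if $\omega_0$ is large. For large $\lambda$ set
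$$n=\Big\lceil\frac{t(\lambda+\nu)}{2\pi}\Big\rceil,\qquad\widetilde B=B-\frac{2\pi n}tE([\lambda,\lambda+1]).$$
Then $e^{-it\widetilde B/n}=e^{-itB/n}$ and $\|(\widetilde B+\nu)E([\lambda,\lambda+1])\|\le2\pi k$.

Using $\langle a,v\rangle=\omega/s$ and $c(\nu+\omega)=\omega M/s$, we compute
$$(A+\widetilde B-\omega)v=\omega^{-1}C_0^2f+c(\widetilde B+\nu)z .$$
Consequently
$$\begin{aligned}\|e^{-it(A+\widetilde B)}f-\zeta f\|&\le2\|v-f\|+t\|(A+\widetilde B-\omega)v\|\\&\le2\Big(\frac{\|C_0\|}{\omega_0}+c\Big)+k\Big(\frac{\|C_0\|^2}{\omega_0}+2\pi kc\Big).\end{aligned}$$
Here $0<c\le(\omega_0+2\pi k)/(sM)$. Fix $\omega_0$, and then $M$, so large that this bound is below $1/(2k)$ and that $A\in\mathcal O$.

*Step 3: the product.* The subspace $E([0,L]\cup[\lambda,\lambda+1])\mathfrak H$ contains $f$ and reduces $A$ and $\widetilde B$. On it, both operators have norm at most some $\Lambda$ independent of $\lambda$ and $t$. The elementary Lie product estimate for bounded self-adjoint operators gives
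$$\|\Theta_n^A(t)f-e^{-it(A+\widetilde B)}f\|\le t^2\Lambda^2/n .$$
As $\lambda\to\infty$, we have $n\to\infty$ uniformly in $t\in[1/k,k]$. The operator $A$ does not depend on $t$. So $A\in\mathcal O\cap\mathcal D_{f,\zeta,k}$ for large $\lambda$. ∎

## 7. Proof of Theorem E

Since $\partial\Omega$ is smooth, $Q\cap\mathfrak h=H_0^1(\Omega)$, and $K$ is the Dirichlet Laplacian. Its eigenfunctions span a dense subspace, so it suffices to prove the rate.

Let $Kv=\omega v$ with $\|v\|=1$. By elliptic regularity, $v|_\Omega$ has an extension $\tilde v\in C_c^\infty(\mathbb R^d)$, and $\tilde v$ vanishes on $\partial\Omega$.

Fix $0<\eta<1/2$ and put $\ell=n^{-1/2+\eta}$. Choose a smooth $0\le\chi\le1$ that equals $1$ on $\Omega$, is supported within distance $\ell$ of $\Omega$, and satisfies $|\partial^\alpha\chi|\le C_\alpha\ell^{-|\alpha|}$. Then $g=\chi\tilde v$ satisfies
$$\|(1-P)g\|\le C\ell^{3/2},\qquad\|H^jg\|\le C_j\ell^{-2j},\qquad PH^jg=\omega^jv\quad(j\ge0).$$
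The first bound holds because $|\tilde v|\le C\ell$ on a collar of volume $O(\ell)$. The last identity holds because $H$ is local.

Let $\tau=t/n$ with $0\le t\le T$, and fix an integer $N\ge1/\eta$. Taylor's formula gives
$$\theta:=\|Pe^{i\tau H}g-e^{i\tau\omega}v\|\le\frac{\tau^N}{N!}\big(\|H^Ng\|+\omega^N\big)\le Cn^{-2}.$$

Put $u_j=(Pe^{-i\tau H})^jv$ and $\rho_j=(1-P)e^{-i\tau H}u_j$. By Pythagoras' theorem,
$$b^2:=\sum_{j=0}^{n-1}\|\rho_j\|^2=1-\|u_n\|^2 .$$
Since $v=Pg$,
$$\langle v,u_{j+1}\rangle=\langle Pe^{i\tau H}g,u_j\rangle-\langle(1-P)g,\rho_j\rangle .$$
The first term on the right differs from $e^{-i\tau\omega}\langle v,u_j\rangle$ by at most $\theta$. Iterating and applying the Cauchy–Schwarz inequality, we find
$$|e^{it\omega}\langle v,u_n\rangle-1|\le n\theta+\sqrt n\,\|(1-P)g\|\,b .$$
Therefore
$$\begin{aligned}\|u_n-e^{-it\omega}v\|^2&=2-b^2-2\operatorname{Re}\big(e^{it\omega}\langle v,u_n\rangle\big)\\&\le2n\theta+2\sqrt n\,\|(1-P)g\|\,b-b^2\\&\le2n\theta+n\|(1-P)g\|^2\le Cn^{-1/2+3\eta}.\end{aligned}$$
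Since $u_n=Z_n(t)v$ and $\eta$ is arbitrarily small, the theorem follows. ∎
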